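\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,microtype}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\x}{\mathsf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bfseries The singular Paneitz equation with vanishing curvature:\\[0.4em]
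\large algebraic walls and an Euler product for the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Leray--Schauder degree of the singular Paneitz equation when
the prescribed curvature is nonnegative and real-analytic up to a positive
factor. Its zero set is arbitrary, and the conical orders are any numbers
greater than minus one. The masses at which compactness fails form a locally
finite set and are algebraic over the orders. Between them the degree is a
partial sum of an Euler product over the points of the manifold. The local
factor is a binomial wherever the curvature is comparable to a sum of squared
moduli of holomorphic functions. At other zeros the degree can jump at a mass
that is not a sum of point weights. Analyticity cannot be weakened to
smoothness: for a suitable smooth nonnegative curvature, compactness fails at
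every mass above the first wall.
\end{abstract}

{\setcounter{tocdepth}{1}\tableofcontents}

\section{Vanishing curvature and the degree problem}

When the prescribed $Q$-curvature is positive, every blow-up mass is a sum of
weights attached to points, and the degree is read off from these weights.
Near a degenerate zero of the curvature, the coefficient of the equation
changes shape from one scale to the next. A dilation then no longer fixes the
mass of a bubble. We show that for analytic curvature the blow-up masses remain
discrete, and we find the degree between them.

Let $(M,g)$ be a closed connected four-manifold whose Paneitz operator
satisfies $\ker P_g=\R$. Let $G$ be the mean-zero solution of
$P_gG(\cdot,y)=8\pi^2(\delta_y-|M|^{-1})$. Put $\kappa_P=\int_MQ_g$ and let
$P_gf_0=2\kappa_P/|M|-2Q_g$. Given distinct points
$\Sigma=\{q_1,\dots,q_N\}$, orders $\gamma_j>-1$ and a function $h\ge0$, set
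$K=h\exp(4f_0-4\sum_j\gamma_jG(\cdot,q_j))$. We study
\begin{equation}\label{eq:main}
 P_gu=16\pi^2\rho\Big(\frac{Ke^{4u}}{\int_MKe^{4u}}-\frac1{|M|}\Big),
 \qquad \int_Mu=0,\qquad \rho>0 .
\end{equation}
This is the equation of Ahmedou--Wu--Zhang \cite{AWZ}, with
$\kappa=8\pi^2\rho$. At $\kappa=\kappa_P+4\pi^2\sum_j\gamma_j$ its solutions
give conformal metrics with the given conical points and $Q$-curvature $h$
\cite[Section~2]{AWZ}. Our hypothesis on $h$ is the following.
\begin{enumerate}[label=(H)]
\item $h\not\equiv0$, and for some real-analytic structure on $M$ every point
has a neighborhood where $h=e^\phi f$, with $\phi\in C^1$ and $f\ge0$ analytic.
\end{enumerate}
Every smooth positive $h$ satisfies (H). The metric need not be analytic.

Let $\cW$ be the set of finite limits of $\rho$ along unbounded sequences of
solutions. Its elements are the walls. For $\rho\notin\cW$, let $d(\rho)$ be
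the Leray--Schauder degree of the fixed-point form of \eqref{eq:main} on a
large ball of the mean-zero subspace of $H^2(M)$. The weight of a point is
\[
 \omega(p)=1+\gamma(p)+\tfrac14\operatorname{ord}_pf ,
\]
where $\gamma(q_j)=\gamma_j$ and $\gamma=0$ off $\Sigma$. We say that $p$ is of
\emph{complex type} if $h\asymp\sum_l|F_l|^2$ near $p$ for finitely many
functions $F_l$, holomorphic in some analytic chart with values in
$\mathbb C^2$. This includes points with $h(p)>0$, nondegenerate zeros, and
Morse--Bott zeros along surfaces.

Definability refers to the o-minimal structure $\R_{\rm an,exp}$
\cite{DM,vdD}. For a definable set, $\chi$ is the additive Euler
characteristic. It is the usual one on compact sets and the compactly supported
one on locally closed sets. A definable function with finitely many values is
called constructible, and it can be integrated against $\chi$. We identify a
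series $\sum_sb_s\x^s$, whose exponents $s\ge0$ form a locally finite set, with
its partial sums $\rho\mapsto\sum_{s\le\rho}b_s$. A family of series is
constructible if its partial sums are constructible for bounded $\rho$. It is
then integrated at each fixed $\rho$.

\begin{theorem}[Degree for analytic curvature]\label{thm:main}
Assume {\rm(H)} and $\gamma_j>-1$ for all $j$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Every bounded interval contains finitely many walls. Each wall is
algebraic over $\Q(\gamma_1,\dots,\gamma_N)$.
\item The series $\cZ_p$ of \eqref{eq:local} has integer coefficients and
constant term one. It is constructible in $p$ and depends only on the germ of
$K$ at $p$. For every $\rho\notin\cW$,
\begin{equation}\label{eq:product}
 d(\rho)=\sum_{s<\rho}b_s,\qquad
 \sum_sb_s\x^s=\exp\int_M\log\cZ_p(\x)\,d\chi(p).
\end{equation}
In particular \eqref{eq:main} is solvable when this partial sum is nonzero.
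\item If $p$ is of complex type, then $\cZ_p=1-\x^{\omega(p)}$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Explicit products]\label{cor:explicit}
If every point is of complex type, the series in \eqref{eq:product} is
\[
 \prod_\omega(1-\x^\omega)^{\chi(\{p\,:\,\omega(p)=\omega\})}.
\]
If $h>0$, it is $(1-\x)^{\chi(M)-N}\prod_j(1-\x^{1+\gamma_j})$, and every wall
is a sum of weights of distinct points.
\end{corollary}

For $h>0$ and $-1<\gamma_j<0$ this is \cite[Theorem~1.1]{AWZ}. For a new
example, let $M$ be a complex surface, let $N=0$, and let $h=|s|^2$ for a
holomorphic section $s\not\equiv0$ of a Hermitian line bundle. The curve
$C=\{s=0\}$ may have any singularities. If $C_k$ is the set where $s$ vanishes
to order $k$, the series is
$(1-\x)^{\chi(M)-\chi(C)}\prod_{k\ge1}(1-\x^{1+k/2})^{\chi(C_k)}$.

One might hope for the binomial factor at every analytic zero, or for a degree
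formula for every smooth $h\ge0$. Both statements are false.

\begin{theorem}[Limits of the formula]\label{thm:sharp}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Let $N=1$, $\gamma=\gamma_1\in(-\frac14,0)$ and $k\ge2$. Suppose that
$h$ is smooth, positive off $q_1$, and equal to $x_1^{2k}+x_2^2+x_3^2+x_4^2$ in
analytic coordinates centered at $q_1$. For $\rho\notin\cW$,
\[
 d(\rho)=\begin{cases}
 2-\chi(M),&\frac54<\rho<\frac32+\gamma,\\
 3-\chi(M),&\frac32+\gamma<\rho<\frac32+\frac\gamma k,\\
 1-\chi(M),&\frac32+\frac\gamma k<\rho<\frac32 .
 \end{cases}
\]
Thus $\frac32+\frac\gamma k$ is a wall, although the only weights are $1$ and
$\frac32+\gamma$.
\item For $N=0$ there is a smooth $h\ge0$, with countably many zeros, such that
the solution set of \eqref{eq:main} is unbounded for every noninteger $\rho>1$.
\end{enumerate}
\end{theorem}

\smallskip
\noindent\textit{The local factors.}
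Embed $M$ analytically in a Euclidean space, with diameter at most one. Write
$B(x,r)=\{y\in M:|y-x|\le r\}$, and identify a ball with the pair $(x,r)$,
$0<r\le1$. For two balls put
\begin{equation}\label{eq:Gamma}
 \Gamma(B,B')=\tfrac12\log\Big(1+\frac1{|x-x'|^2+r^2+r'^2}\Big).
\end{equation}
Let $W\ge0$ be a continuous definable function with
$W(B)=-\frac14\log\int_BK+O(1)$. Such a function is constructed in
Section~\ref{sec:balls}. The cost of a finite set $S$ of balls at height $T$ is
\begin{equation}\label{eq:cost}
 c_T(S)=\max_{\tau\in[0,\infty)^S}\Big\{\sum_{B}\tau_B\Big(1+\frac{W(B)}T\Big)
 -\frac1T\sum_{B,B'}\tau_B\tau_{B'}\Gamma(B,B')\Big\}.
\end{equation}
Let $\cD$ be $M$ or a small ball, and define
\begin{equation}\label{eq:ni}
 n_i(\cD;\rho)=\lim_{\eps\downarrow0}\lim_{T\to\infty}
 \chi\{S:\#S=i,\ \text{centers in }\cD,\ c_T(S)\le\rho+\eps\}.
\end{equation}
The limits exist by o-minimality, and $n_0=1$. The local factor is the series
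with partial sums
\begin{equation}\label{eq:local}
 \cZ_p(\rho)=\sum_{i\ge0}(-1)^i\lim_{r\downarrow0}n_i(B(p,r);\rho).
\end{equation}
This sum is finite by Theorem~\ref{thm:count}. We do not have a closed
expression for $\cZ_p$ at a general real zero, and we make no assertion at the
walls themselves.

\smallskip
\noindent\textit{From bubbles to the product.}
No entire solution is classified. We resolve the singularities of the Taylor
coefficients of $f$, viewed as functions of the bubble centers. This gives
vector fields that move all bubbles while preserving their shapes to leading
order. The resulting virial identities make the total mass a critical value of
one of finitely many cubic polynomials (Theorem~\ref{thm:walls}). A Lefschetz
argument then turns the degree into the count $\sum_i(-1)^in_i(M;\rho)$, and
this count localizes. At a point of complex type, a circle action on a
resolution cancels every contribution but one.

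For surfaces with conical points the generating series is due to Chen--Lin
\cite{CL}. Malchiodi \cite{Mal} expressed the degree of the regular equation
through the Euler characteristic of low sublevels, in dimensions two and four.
Kallel \cite{Kal} matched the Chen--Lin series with weighted barycenter spaces.
Ahmedou--Tang--Wang \cite{ATW} and Ahmedou--Hu--Wang--Zhang \cite{AHWZ} computed
the degree for the $N$-Laplacian, the latter for all orders above $-1$. For the
Paneitz equation, \cite{AWZ} is the closest work. The resonant case is treated
in \cite{AWZres}, and existence for positive orders in \cite{JSY}. In these
degree formulas the coefficient is a positive function times powers of
distances to points. Nonnegative coefficients were studied on surfaces at the
first critical mass, for example in \cite{SZ}. Collapsing zeros are known to
destroy compactness \cite{LLTY}, and Theorem~\ref{thm:sharp}(ii) exploits this.

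Several tools are borrowed. The symmetrized virial identity is the one used in
\cite{AWZ}, and Lemma~\ref{lem:heavy} is a form of the Brezis--Merle estimate
\cite{BrM}. The alternating spectral sequence follows Goryunov--Mond \cite{GM}.
Specialization of constructible functions is due to Verdier \cite{Ver}, and the
circle argument is modeled on A'Campo \cite{AC}.

\section{The integral equation and the space of balls}\label{sec:balls}

Sections~\ref{sec:balls}--\ref{sec:product} hold in every dimension $n\ge2$,
with $4$ replaced by $n$ in the definitions of $\omega$ and $W$. For complex
type, $n$ is even. In particular they also cover the mean field equation on
closed surfaces.

\subsection{Admissible kernels}
Call a symmetric kernel $G$, of class $C^1$ off the diagonal, \emph{admissible}
if in charts
\[
 G=-\log|x-y|+O(1),\qquad |\nabla G|\le\frac C{|x-y|},\qquad
 |(\nabla_x+\nabla_y)G|\le C,
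\]
and $(x-y)\cdot\nabla_xG\to-1$ uniformly as $|x-y|\to0$. Admissible kernels
form a convex set. The kernel $G_*=\frac12\log(1+|x-y|^{-2})$ is admissible. So
is the Paneitz Green function. Indeed
$P_g\log d_g(\cdot,y)=-8\pi^2\delta_y+O(d_g^{-2})$, so its regular part is
bounded in $W^{4,3/2}\subset C^1$. For a Lipschitz vector field $X$, the kernel
$G_X=X(x)\cdot\nabla_xG+X(y)\cdot\nabla_yG$ is bounded, because near the
diagonal
\begin{equation}\label{eq:GX}
 G_X=(X(x)-X(y))\cdot\nabla_xG+X(y)\cdot(\nabla_x+\nabla_y)G .
\end{equation}

Fix an admissible $G^0$. Absorbing positive factors into $h$, let
$K=h\exp(-n\sum_j\gamma_jG^0(\cdot,q_j))$ and let $m=K\,dx$ have mass one.
For an admissible $G$ consider
\begin{equation}\label{eq:int}
 u=2\rho\,G\mu_u,\qquad \mu_u=e^{n(u-\Phi(u))}m,\qquad
 \Phi(u)=\frac1n\log\int_Me^{nu}\,dm .
\end{equation}
Since $K\in L^s$ for some $s>1$, the operator $G:L^2(m)\to C(M)$ is compact.
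For the Paneitz kernel, \eqref{eq:int} is the fixed-point form of
\eqref{eq:main}. Its right side is compact on bounded sets of $C(M)$ and, by
Fontana's inequality \cite{Fon}, on bounded sets of $H^2$, in both cases with
values in $H^2\cap C(M)$. By commutativity of the fixed point index \cite{Gra},
we may compute $d(\rho)$ in $C(M)$.

\subsection{The weight of a ball}
The depth of a ball is $b=-\log r$. Let $\BB=M\times[0,\infty)$ be the space of
balls $(x,b)$. Compactify it to $\overline\BB$ by adding $M$ at depth $\infty$.
Put
\[
 (B|B')=\min\{b,b',-\log|x-x'|\},\qquad \dist(B,B')=b+b'-2(B|B').
\]
Then $\Gamma=(\cdot|\cdot)+O(1)$. The function $\dist$ satisfies the triangle
inequality up to a constant.

Since $M$ is compact and connected, the vanishing orders in (H) have a finite
maximum $D$. Let $\hat h(B)=\max_Bh$. Taylor's formula and the equivalence of
norms on polynomials of degree at most $D$ give
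\begin{equation}\label{eq:hhat}
 \hat h(B)\asymp\max_{|\alpha|\le D}|\partial^\alpha f(x)|\,r^{|\alpha|}\ge cr^D .
\end{equation}
They also show that $\hat h(B)$ is comparable to the mean of $h$ on any subball
of comparable radius. Hence $m$ is doubling and
\begin{equation}\label{eq:W}
 W(B)=b-\tfrac1n\log\hat h(B)+\sum_j\gamma_j(B|q_j)+O(1).
\end{equation}
To obtain a continuous definable $W$, choose a continuous subanalytic
$h_0\asymp h$ by a partition of unity. Replace $\hat h(B)$ in \eqref{eq:W} by
$\max_yh_0(y)(1-|x-y|/2r)_+$ and add a constant.

Put $\omega_0=\min(1,1+\gamma_1,\dots,1+\gamma_N)$. By \eqref{eq:hhat} and
\eqref{eq:W}, on each vertical line $\{x\}\times[0,\infty)$,
\begin{equation}\label{eq:pieces}
 W=\min_lW^{(l)}+O(1).
\end{equation}
Here there are at most $2D+2$ functions $W^{(l)}$, each convex in $b$ with
slopes in $[\omega_0,C]$. Indeed only the nearest $q_j$ matters. Its term is
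convex if $\gamma_j\le0$, and is a minimum of two affine functions otherwise.

Let $\sigma$ be a positive measure on $\overline\BB$ of mass at most $A$, with
projection $\bar\sigma$ on $M$. Its model potential is
$U(B)=2\int(B|B')\,d\sigma(B')$. On vertical lines $U$ is concave, with slope
at most $2\bar\sigma(B)$. Equality holds if $\sigma$ is carried by $M$. Both
$U$ and $W$ change by at most $C(1+\dist(B,B'))$ between $B$ and $B'$.
Constants may depend on $A$. Set $\delta=\omega_0/10$.

\begin{lemma}[Heavy points]\label{lem:heavy}
There is a nonempty set $Z\supset\Sigma$, with at most $C$ points, such that
$\bar\sigma(B(x,r))<\delta$ whenever $r<d(x,Z)/3$. For $0<p\le4n$, $x\notin Z$
and $B=B(x,d(x,Z)/10)$,
\begin{equation}\label{eq:BM}
 \int_Be^{pU}dm\le Ce^{pU(B)}m(B),\qquad
 \int_Me^{pU}dm\le C\sum_{z\in Z}\int_0^\infty e^{(pU-nW)(z,b)}\,db .
\end{equation}
\end{lemma}

\begin{proof}
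Among the balls of mass at least $\delta$ disjoint from those already chosen,
choose one whose radius is at most twice the infimum. If the infimum is zero,
choose an atom. This stops after at most $A/\delta$ steps. Let $Z$ consist of
the centers, the set $\Sigma$ and one more point. A ball $B(x,r)$ of mass at
least $\delta$ meets a chosen ball of radius at most $2r$, so $d(x,Z)\le3r$.

Let $r$ be the radius of $B$. For $y\in B$,
\[
 U(y)\le U(B)+C+2\int_{B(x,2r)}\log^+\frac r{|y-y'|}\,d\bar\sigma(y').
\]
On $B$ we have $K\le Cr^{-n}m(B)$, and $2p\delta<n$. Jensen's inequality gives
the first estimate. For the second, fix $z$ and $b$. The points whose nearest
element of $Z$ is $z$, at distance comparable to $e^{-b}$, are covered by a
bounded number of such balls. Sum over $z$ and over integers $b$.
\end{proof}

\section{Blow-up and the algebraic walls}\label{sec:walls}

\begin{theorem}[Walls and the energy ratio]\label{thm:walls}
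There is a set $\cW^*\subset(0,\infty)$, finite in bounded intervals and
algebraic over $\Q(\gamma_1,\dots,\gamma_N)$, with the following property. Let
$u_k$ solve \eqref{eq:int} with $\rho_k\to\rho<\infty$ and with kernels on a
fixed segment of admissible kernels. Put $\sigma_k=\rho_k\mu_{u_k}$. If
$\|u_k\|_\infty\to\infty$, then
\begin{equation}\label{eq:ratio}
 \rho\in\cW^*,\qquad \frac1{2\Phi(u_k)}\int_Mu_k\,d\sigma_k\longrightarrow\rho .
\end{equation}
Suppose in addition that at every point $f$ can be chosen homogeneous in a
chart centered there. Then $\rho$ is a sum of weights of distinct points.
\end{theorem}

We suppress $k$, pass freely to subsequences and fix $A>\rho$. Write
$\sigma=e^{n(u-T)}m$, and let $U$ and $Z$ be as in Lemma~\ref{lem:heavy}. Then
$u=U+O(1)$ on $M$.

Suppose that $\sigma(B(z,r_0))<\delta$ for a fixed $r_0$ and all $z\in Z$. Then
$U(z,b)\le C+2\delta b$. So \eqref{eq:BM} bounds $\mu_u$ in $L^2(m)$, and $u$
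is bounded. This case is therefore excluded. In particular $\rho\ge\delta$ and
$T=\Phi(u)+O(1)\ge-C$.

\subsection{The bubbles}
Put $V=U-W-T$. For $x\notin Z$ let $\beta(x)=-\log d(x,Z)$ and
$B(x)=(x,\beta(x))$. On any ball $B$ we have $U\ge U(B)-C$. Hence
\begin{equation}\label{eq:lower}
 \sigma(B')\ge ce^{nV(B)}\quad\text{for subballs $B'\subset B$ of comparable radius.}
\end{equation}
In particular $V\le C$. For the ball $B$ of \eqref{eq:BM}, of radius $r$,
Cauchy--Schwarz and the case $p=2n$ give
$\int\log^+(r/|x-y|)\,d\sigma(y)\le Ce^{nV(B)}\le C$. Thus
$u(x)=U(B(x))+O(1)$, and
\begin{equation}\label{eq:major}
 e^{n(u-T)}\frac Kh\,\hat h(B(x))\,dx\le C\,d\hat\sigma,\qquad
 d\hat\sigma:=\frac{e^{nV(B(x))}}{d(x,Z)^n}\,dx .
\end{equation}
In particular $\sigma\le C\hat\sigma$.

\begin{lemma}[Exhaustion of the mass]\label{lem:bubbles}
There are balls $B_i=(z_i,b_i)$, $1\le i\le s\le C$, with $z_i\in Z$ and with
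mutual distances tending to infinity, such that the following holds. Put
$\Omega_i(R)=\{x:\dist(B(x),B_i)\le R\}$. Then $\hat\sigma(M)\le C$ and
\begin{equation}\label{eq:tight}
 \lim_{R\to\infty}\limsup_k\hat\sigma\Big(M\setminus\bigcup_i\Omega_i(R)\Big)=0.
\end{equation}
Moreover $b_*=\max_ib_i\to\infty$. With
$\tau_i=\lim_R\lim_k\sigma(\Omega_i(R))$, we have $\sum_i\tau_i=\rho$ and
\begin{align}
 2\sum_j\tau_j(B_i|B_j)-W(B_i)&=T+o(b_*),\label{eq:height}\\
 \frac12\int u\,d\sigma&=\sum_{i,j}\tau_i\tau_j(B_i|B_j)+o(b_*).\label{eq:energy}
\end{align}
\end{lemma}

\begin{proof}
For $z\in Z$ and each $l$ in \eqref{eq:pieces}, put
$\varphi(b)=\exp n(U-W^{(l)}-T)(z,b)$. The image under $\beta$ of the part of
$\hat\sigma$ nearest to $z$ is bounded by $C\sum_l\varphi\,db$.

The function $\log\varphi$ is concave, bounded above, and has bounded slope.
Across $[t,t']$ its slope drops by at least
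$2n\,\sigma(B(z,e^{-t})\setminus B(z,e^{-t'}))$. Applying \eqref{eq:lower} to
balls inside dyadic annuli gives
\[
 \int_t^{t'}\varphi\,db\le C\big(\text{drop of the slope on }[t,t']+\max\varphi\big).
\]
So $\int\varphi\le C$. Next fix $0<\eta<1$ and use this estimate on the
interval where the slope lies in $[-\eta,\eta]$. Outside that interval
$\varphi$ decays at rate at least $\eta$. Therefore
$\int\varphi\le C(\eta+\eta^{-1}\max\varphi)$.

If $\max\varphi\to0$, it follows that $\int\varphi\to0$. Otherwise we may
assume $\max\varphi\ge c$. Concavity and the bound on the integral then give
$\varphi(b)\le Ce^{-c'|b-b_{z,l}|}$, where $b_{z,l}$ is a maximum point. Let
the $B_i$ be these balls $(z,b_{z,l})$, keeping one from each group at bounded
distance. This proves \eqref{eq:tight}, and $V(B_i)=O(1)$.

By \eqref{eq:tight} there is $R_0$ such that $\sigma(B(z,e^{-b}))<\delta$ for
$b\ge b_*+R_0$. Hence $b_*\to\infty$, and every $\varphi$ satisfies
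$\varphi(b)\le Ce^{-c(b-b_*)}$ for $b\ge b_*$.

For $y\in\Omega_j(R)$ we have $(B_i|y)=(B_i|B(y))=(B_i|B_j)+O_R(1)$, since
$z_i\in Z$. For all $y$ we have $0\le(B_i|y)\le b_*$. Thus
$U(B_i)=2\sum_j\tau_j(B_i|B_j)+o(b_*)$, which gives \eqref{eq:height}. Finally
$u=U(B_i)+O_R(1)$ on $\Omega_i(R)$, and $|u|\le C(1+\beta)$ everywhere. The
region $\beta>2b_*$ contributes $o(1)$ to $\int u\,d\sigma$ by the decay of
$\varphi$. This proves \eqref{eq:energy}.
\end{proof}

\subsection{Logarithmic derivations}
Fix in advance finitely many compact coordinate boxes whose interiors cover
$M$, and near each of which $h=e^\phi f$. The points of $Z$ converge. Assign to
each limit point a box containing it in its interior. Regard the coordinates of
the points of $Z\setminus\Sigma$ and the radii $r_i=e^{-b_i}$ as independent
variables. Consider the following analytic functions $g$ of these variables:
\begin{itemize}[leftmargin=*]
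\item the radii $r_i$;
\item the derivatives $\partial^\alpha f(z)$, for $z\in Z$ and $|\alpha|\le D$;
\item the coordinates of $z-z'$, for $z,z'\in Z$ with the same limit.
\end{itemize}
For a given $A$ there are finitely many such lists. By monomialization
\cite[Theorem~4.4]{BiM}, the compact domain of the variables is covered by the
images of finitely many analytic maps $\pi$, defined near a closed cube, such
that each $g\circ\pi$ is zero or a monomial times a nowhere vanishing function.

Lift the sequence through one such $\pi$ to points $y$ of the cube. We may
assume that each coordinate $y_j$ is always zero or never zero. Discard the
coordinates of the first kind, and the functions $g$ that vanish along the
sequence. The latter will have zero derivative below. Put
$\ell=(-\log|y_j|)_j$.

A \emph{term} is one of the functions $1$, $y_j$ or $gr_i^l$, $0\le l\le D$. A
term $g$ has an exponent vector $a$, and $-\log|g|=a\cdot\ell+O(1)$. We may
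assume that any two terms are either comparable or have a ratio tending to zero
or infinity. Let
\[
 E=\{\theta:a\cdot\theta=a'\cdot\theta\text{ whenever the terms with exponents
 $a,a'$ are comparable}\}.
\]
The forms defining $E$ are bounded on $\ell$. So $\ell$ stays at bounded
distance from $E$.

Let $\Gamma_{ij}(\theta)=a\cdot\theta$, where $a$ is the exponent of the
largest term among $r_i$, $r_j$ and the coordinates of $z_i-z_j$. Set
$\Gamma_{ij}=0$ if $z_i$ and $z_j$ have different limits. Define $\Gamma_{iq}$
for $q\in\Sigma$ in the same way, giving $q$ radius zero. Let $\eta_i$ be the
form of the largest term $\partial^\alpha f(z_i)r_i^{|\alpha|}$, and put
$w_i=\Gamma_{ii}+\eta_i/n+\sum_j\gamma_j\Gamma_{iq_j}$. By \eqref{eq:hhat} and
\eqref{eq:W},
\begin{equation}\label{eq:linear}
 (B_i|B_j)=\Gamma_{ij}(\ell)+O(1),\qquad W(B_i)=w_i(\ell)+O(1).
\end{equation}
For a given $A$, only finitely many systems $(E,w,\Gamma)$ can occur. They are
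defined over $\Q(\gamma_1,\dots,\gamma_N)$.

Fix $\theta\in E$, and let a dot denote the derivative along
$-\sum_j\theta_jy_j\partial_{y_j}$. If $y_j\not\to0$, then $y_j$ is comparable
to $1$, so $\theta_j=0$. This vector field therefore tends to zero. Hence
$\dot z=o(1)$, and $\dot g=-(a\cdot\theta+o(1))g$ for each term. Of course
$\dot q_j=0$. By the definition of $E$, for any two terms,
\begin{equation}\label{eq:rule}
 g=O(g')\quad\Longrightarrow\quad \dot g=-(a'\cdot\theta)\,g+o(g'),
\end{equation}
where $a'$ is the exponent of $g'$.

\subsection{The multiscale virial identity}
\begin{proposition}\label{prop:virial}
For every $\theta\in E$,
\begin{equation}\label{eq:balance}
 \sum_i\tau_iw_i(\theta)=\sum_{i,j}\tau_i\tau_j\Gamma_{ij}(\theta).
\end{equation}
\end{proposition}

\begin{proof}
Let $X$ be a Lipschitz field vanishing on $\Sigma$. Integrating
$\operatorname{div}(Ke^{n(u-T)}X)$ and symmetrizing gives
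\begin{equation}\label{eq:virial}
 \int_M\operatorname{div}(KX)\,e^{n(u-T)}dx+n\iint G_X\,d\sigma\,d\sigma=0 .
\end{equation}
This is justified as follows. The function $u$ is continuous, and $C^1$ off
$\Sigma$. The flux across the sphere of radius $r$ about $q_j$ is
$O_u(r^{n(1+\gamma_j)})$. The integral
$\int|X(x)||\nabla_xG(x,y)|\,d\sigma(y)$ is bounded in $x$, as one sees by
splitting at $|x-y|=|x-q_j|/2$.

\emph{Construction of the field.} Write $\Gamma_{ij}$ and $\eta_i$ for their
values at $\theta$. Let $R_k\to\infty$ so slowly that the sets
$\Omega_i(R_k+1)$ are disjoint. Using cutoffs of $\dist(B(x),B_i)$, choose a
bounded function $\Theta$ that equals $\Gamma_{ii}$ on $\Omega_i(R_k)$ and
satisfies $|\nabla\Theta|\le C/d(x,Z)$. Let $\psi_z$ be the partition of unity
on $M\setminus Z$ proportional to $(2-|x-z|/d(x,Z))_+$. In the chart at each
limit point put
\[
 X(x)=\sum_z\psi_z(x)\big[\dot z-\Theta(x)(x-z)\big],
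\]
and cut this field off outside a small fixed neighborhood of that point.

Since $|\dot z-\dot z'|\le C|z-z'|$, the field is uniformly Lipschitz and
$X(z)=\dot z$. In particular it vanishes on $\Sigma$. Fix $R$. If
$|z-z_i|=O(r_i)$, then \eqref{eq:rule} gives
$\dot z-\dot z_i=-\Gamma_{ii}(z-z_i)+o(r_i)$. Hence, when $r_i\to0$,
\begin{equation}\label{eq:Xlocal}
 X=\dot z_i-\Gamma_{ii}(x-z_i)+o(r_i),\qquad \nabla X=-\Gamma_{ii}I+o(1)
 \quad\text{on }\Omega_i(R).
\end{equation}
If $r_i\not\to0$, then $\Gamma_{ii}$, $\eta_i$ and $\Gamma_{iq}$ vanish, and
$X$ and $\nabla X$ tend to zero on $\Omega_i(R)$. In both cases $X\to0$ there.

\emph{The double integral.} Let $x\in\Omega_i(R)$ and $y\in\Omega_j(R)$, and
put $\Delta=\max(r_i,r_j,|z_i-z_j|)$. If $i\ne j$, then
$|x-y|\asymp_R\Delta$, because the two balls diverge and
$d(x,Z)\asymp_Rr_i$, $d(y,Z)\asymp_Rr_j$. If $i=j$, the density of $\sigma$ on
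$\Omega_i(R)$ is $O_R(r_i^{-n})$. The pairs with $|x-y|\le\eps r_i$ then have
measure $O_R(\eps^n)$ and may be neglected.

When $\Delta\to0$, \eqref{eq:rule} and \eqref{eq:Xlocal} give
$X(x)-X(y)=-\Gamma_{ij}(x-y)+o(\Delta)$. So $G_X\to\Gamma_{ij}$ by
\eqref{eq:GX}. When $\Delta\not\to0$, we have $G_X\to0=\Gamma_{ij}$. Since
$G_X$ is bounded, \eqref{eq:tight} shows that the double integral tends to
$\sum\tau_i\tau_j\Gamma_{ij}$. The same computation gives
$X\cdot\nabla G^0(\cdot,q)=G^0_X(\cdot,q)\to\Gamma_{iq}$ on $\Omega_i(R)$, and
this quantity is bounded on $M$.

\emph{The curvature term.} Put $f_\alpha(z)=\partial^\alpha f(z)/\alpha!$.
Taylor's formula for $\dot z\cdot\nabla f$ gives
\[
 \dot z\cdot\nabla f(x)=\sum_{|\alpha|\le D}\dot f_\alpha(z)(x-z)^\alpha
 +O(|x-z|^{D+1}).
\]
Take $z$ nearest to $x$. We have $\dot f_\alpha=O(f_\alpha)$ and
$X(x)=\dot z+O(|x-z|)$. So \eqref{eq:hhat} yields
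$|X\cdot\nabla h|\le C\hat h(B(x))$ on all of $M$. On $\Omega_i(R)$ with
$r_i\to0$, \eqref{eq:Xlocal} gives more precisely
\[
 X\cdot\nabla f=\sum_{|\alpha|\le D}
 \big(\dot f_\alpha-|\alpha|\Gamma_{ii}f_\alpha\big)(z_i)\,(x-z_i)^\alpha+o(\hat h(B_i))
 =-\eta_if+o(\hat h(B_i)).
\]
The last step is \eqref{eq:rule} for the terms
$\partial^\alpha f(z_i)r_i^{|\alpha|}$. Also $X\cdot\nabla\phi\to0$ there. The
same conclusion holds trivially if $r_i\not\to0$.

By \eqref{eq:major}, the first integrand in \eqref{eq:virial} is dominated by
$C\hat\sigma$. On $\Omega_i(R)$ it equals $-nw_i(\theta)\sigma+o(\hat\sigma)$.
Let $k\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walls}]
The vector $(W(B_i),(B_i|B_j))/b_*$ is bounded. By \eqref{eq:linear}, its
distance from the image of $E$ under $(w,\Gamma)$ tends to zero. So it
converges to $(w,\Gamma)(\theta^*)$ for some $\theta^*\in E$. By
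\eqref{eq:height}, $T/b_*\to c\ge0$ and
\begin{equation}\label{eq:match}
 2\sum_j\tau_j\Gamma_{ij}(\theta^*)=w_i(\theta^*)+c\qquad(1\le i\le s).
\end{equation}
Multiply by $\tau_i$, sum, and use \eqref{eq:balance} at $\theta^*$. This gives
$c\rho=\sum\tau_i\tau_j\Gamma_{ij}(\theta^*)$.

For a deepest bubble, $w_i(\theta^*)\ge\omega_0$. By \eqref{eq:match} some
$\tau_j\Gamma_{ij}(\theta^*)$ is then positive. Since
$\Gamma_{jj}(\theta^*)\ge\Gamma_{ij}(\theta^*)$, we get $c>0$. Now
\eqref{eq:energy} gives the limit in \eqref{eq:ratio}.

Equations \eqref{eq:balance} and \eqref{eq:match} say that
$(\tau,\theta^*/c)$ is a critical point of the polynomial
\[
 \sum_i\tau_i(1+w_i(\theta))-\sum_{i,j}\tau_i\tau_j\Gamma_{ij}(\theta)
 \qquad\text{on }\R^s\times E,
\]
with critical value $\sum_i\tau_i=\rho$. A polynomial has finitely many
critical values, and they are algebraic over its field of coefficients. Only
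finitely many polynomials occur for $\rho<A$. We let $\cW^*$ be the set of all
the limits $\rho$.

A bubble of bounded depth would give $c=0$ in \eqref{eq:match}. Hence
$\sigma\rightharpoonup\sum_pm_p\delta_p$, a finite sum with $m_p>0$. If $f$ is
homogeneous at $p$, use \eqref{eq:virial} with a cutoff of the dilation about
$p$. In the limit, $n\omega(p)m_p-nm_p^2=0$. This proves the last assertion.
\end{proof}

Theorem~\ref{thm:main}(i) follows, since $\cW\subset\cW^*$. For
$\rho\notin\cW^*$, homotopy invariance shows that $d(\rho)$ does not depend on
the admissible kernel. From now on we use $G_*$, the boundary value of $\Gamma$.

\section{The degree as a count of sets of balls}\label{sec:count}

Fix $A$ and consider $\rho<A/2-1$. With $a=|x-x'|^2+r^2+r'^2$,
\[
 \Gamma=\frac12\int_0^\infty e^{-ta}(1-e^{-t})\frac{dt}t .
\]
Thus $\Gamma$ is positive semidefinite on $\overline\BB$. Write
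$\cE(\sigma,\sigma')=\iint\Gamma\,d\sigma\,d\sigma'$ and
$\cE(\sigma)=\cE(\sigma,\sigma)$. For large $L$ let
\[
 \cP_L=\{\sigma\ge0\text{ on }\overline\BB:\ \sigma(\overline\BB)\le A,\ \cE(\sigma)\le L\}.
\]
In the weak topology this set is compact, convex and metrizable, hence an
absolute retract. Put $u_\sigma=2\Gamma\sigma=U+O(1)$ and
$v_\sigma=u_\sigma-W$. Write $\Phi(\sigma)$ and $\mu_\sigma$ for the quantities
in \eqref{eq:int} formed with $u_\sigma|_M$.

By Cauchy--Schwarz, $u_\sigma(x,b)\le2\sqrt{L(b+1)}$. So \eqref{eq:BM} gives
\begin{equation}\label{eq:MT}
 \int e^{4nu_\sigma}dm\le e^{CL},\qquad
 \sup_\BB v_\sigma-C\le\Phi(\sigma)\le\sup_\BB v_\sigma+C\log L .
\end{equation}
For the upper bound on $\Phi$, note that $v_\sigma\le-\omega_0b/2$ when
$b\ge CL$. The lower bound follows from $U\ge U(B)-C$ on $B$. The map
$\sigma\mapsto u_\sigma\in L^2(m)$ is continuous. By \eqref{eq:MT}, so are
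$\Phi$ and $\sigma\mapsto\mu_\sigma\in L^2(m)$.

\subsection{A Lefschetz argument}
We use the fixed point index for compact maps of absolute neighborhood
retracts \cite{Gra}. It is additive and commutative. For a compact self-map,
the generalized Lefschetz number is defined and equals the index. Homology has
rational coefficients. Put $Y(L,T)=\{\sigma\in\cP_L:\Phi(\sigma)>T\}$.

\begin{proposition}\label{prop:lef}
Let $\rho\notin\cW^*$. There is an interval $I$ about $\rho$ such that the
following holds for large $L$ and $L/T\in I$. The inclusions between the sets
$Y(L,T)$ with the same $L$ are homotopy equivalences. Their homology is finite
dimensional and independent of $L$, and $d(\rho)=1-\chi(Y(L,T))$.
\end{proposition}

\begin{proof}
Consider solutions $\sigma=t\mu_\sigma$ with $t\le A$ and $\cE(\sigma)=L$. By
Theorem~\ref{thm:walls}, as $L\to\infty$ the mass $t$ approaches $\cW^*$ and
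$L/\Phi(\sigma)-t\to0$. Choose a small closed interval $I$ about $\rho$ and
then a large $L$. For these solutions $L/\Phi(\sigma)\notin I$, and $t<\rho$
holds exactly when $\Phi(\sigma)>T$.

Define $\cN\sigma=(L/\cE(\mu_\sigma))^{1/2}\mu_\sigma$. Convexity of $\Phi$ gives
\begin{equation}\label{eq:tangent}
 \Phi(\sigma')\ge\Phi(\sigma)+2\cE(\sigma'-\sigma,\mu_\sigma).
\end{equation}
With $\sigma'=0$ this yields $\Phi(\sigma)\le2(L\cE(\mu_\sigma))^{1/2}$. So on
$\{\Phi\ge T\}$ the mass of $\cN\sigma$ is at most $2L/T<A$, and
$\cN\sigma\in\cP_L$. Moreover
\[
 2\cE(\cN\sigma-\sigma,\mu_\sigma)\ge(\cE(\mu_\sigma)/L)^{1/2}\,\cE(\cN\sigma-\sigma).
\]
By \eqref{eq:tangent}, $\Phi\ge\Phi(\sigma)$ on the segment from $\sigma$ to
$\cN\sigma$. Also $\Phi(\cN\sigma)>\Phi(\sigma)$, unless the two potentials
agree. In that case $\cN\sigma$ is a fixed point at the same level.

There is no fixed point with $L/\Phi\in I$. By compactness, for two levels
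$T'<T$ in this range some iterate of $\cN$ maps $\{\Phi\ge T'\}$ into
$\{\Phi>T\}$. Hence the inclusions are homotopy equivalences. Further, $\cN$ is
a compact self-map of $Y=Y(L,T)$ homotopic to the identity. Its generalized
Lefschetz number is defined, so $H_*(Y)$ is finite dimensional. Its index is
$\chi(Y)$.

The self-map
$\sigma\mapsto\min\{\rho,(L/\cE(\mu_\sigma))^{1/2}\}\mu_\sigma$ of $\cP_L$ has
total index one. Its fixed points are of two kinds. Those of mass $\rho$ are
all the solutions of \eqref{eq:int}, and for large $L$ their energies are
bounded independently of $L$. Near them the map is
$\sigma\mapsto\rho\mu_\sigma$. Commutativity, first through the probability
densities in $L^2(m)$ and then through $C(M)$, gives them index $d(\rho)$. The
remaining fixed points have energy $L$ and mass less than $\rho$. They are
exactly the fixed points of $\cN$ in $Y$, and the two maps agree near them.
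Thus $1=d(\rho)+\chi(Y)$.

Finally let $L\le L'\le(1+\eps)L$. For $\sigma\in\cP_{L'}$ and $0\le t\le1$,
convexity and \eqref{eq:MT} give $\Phi(\sigma)-\Phi(t\sigma)\le C(1-t)L$. With
$T'=T-C\eps L$, multiplication by $(L/L')^{1/2}$ gives the middle map in
\[
 Y(L,T)\subset Y(L',T)\longrightarrow Y(L,T')\subset Y(L',T').
\]
The two composites of consecutive maps are homotopic to inclusions, which are
equivalences for small fixed $\eps$. So the homology does not depend on $L$.
\end{proof}

\subsection{Superlevel sets of one potential}
Let $\cD$ be $M$ or a small ball, which is then geodesically convex for the
induced metric. Put $\BB_\cD=\cD\times[0,\infty)$ and
$\cU(\sigma,T)=\{B\in\BB_\cD:v_\sigma(B)>T\}$.

\begin{lemma}[Finitely many contractible pieces]\label{lem:fibre}
There are $k_0$ and $C$, depending on $A$ but not on $\cD$, $L$ or $\sigma$,
such that for large $T$ the inclusion $\cU(\sigma,T)\subset\cU(\sigma,T-C)$
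factors up to homotopy through a set of at most $k_0$ points.
\end{lemma}

\begin{proof}
For $B_0=(x_0,b_0)$ let $S(B_0,a)$ be the closed set of $(x,b)\in\BB_\cD$ with
\[
 b\ge b_0,\qquad |x-x_0|\le ae^{-b_0},\qquad
 v_\sigma(x,t)\ge T-a\quad\text{for }b_0\le t\le b .
\]
If it is nonempty, then $b_0\ge cT$, since $v_\sigma\le2Ab+C$. It contracts
inside $\cU(\sigma,T-C(a))$. First move vertically to depth $b_0$, and then
along short geodesics to one point of that slice.

Let $(x,b)\in\cU(\sigma,T)$. Take $z\in Z$ nearest to $x$ and put
$b'=\min(b,-\log|x-z|)$. Beyond depth $-\log|x-z|+\log3$, the slope of $U$ over
$x$ is at most $2\delta<\omega_0$. So $v_\sigma(x,\cdot)\ge T-C$ on $[b',b]$.
Consequently $(U-W^{(l)})(z,b')\ge T-C_1$ for some $l$. By concavity, the depths
at which this inequality holds form an interval. Let $b_{z,l}$ be its left
endpoint. On $[b_{z,l},b']$ the vertical lines over $x$ and $z$ are at bounded
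distance. Hence $(x,b)\in S((z,b_{z,l}),a)$ for a uniform $a$. This covers
$\cU(\sigma,T)$ by at most $k_0$ such sets.

Suppose that $S(B_0,a)$ and $S(B_0',a)$ share a point $(x,b)$, with
$b_0\le b_0'$. Every $(x',b')\in S(B_0',a)$ has $|x'-x|\le2ae^{-b_0'}$. So
$v_\sigma(x',\cdot)\ge v_\sigma(x,\cdot)-C(a)$ on $[b_0,b_0']$. Both sets
therefore lie in $S(B_0,a')$, with $a'$ depending only on $a$. After at most
$k_0$ such mergers the cover consists of disjoint closed sets. Contract each of
them separately.
\end{proof}

\subsection{The alternating count}
For $\xi=(B_1,\dots,B_i)$ let $c_T(\xi)$ be the cost of the underlying set.
Testing \eqref{eq:cost} on one ball shows that $c_T\ge\omega_0-o(1)$ for
$i\ge1$, and that all depths are comparable to $T$ on a sublevel of $c_T$.
Define
\[
 e_i(\cD;\rho)=\lim_{\eps\downarrow0}\lim_{T\to\infty}
 \chi\{\xi\in\BB_\cD^i:c_T(\xi)\le\rho+\eps\},\qquad e_0=1 .
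\]
The $e_i$ and $n_i$ are right-continuous step functions of $\rho$. Sorting
tuples by their underlying sets gives
\begin{equation}\label{eq:umbral}
 \sum_je_j\frac{t^j}{j!}=\sum_in_i\,(e^t-1)^i .
\end{equation}
Equivalently, $n_i$ is obtained from the polynomial $\binom yi$ by replacing
$y^j$ with $e_j$.

\begin{theorem}[Counting formula]\label{thm:count}
We have $n_i(\cD;\rho)=0$ for $i>k_0$. For $\rho\notin\cW^*$,
\[
 d(\rho)=\sum_{i=0}^{k_0}(-1)^in_i(M;\rho).
\]
\end{theorem}

\begin{proof}
By right-continuity we may exclude countably many values of $\rho$. Take $L/T$
close to $\rho$ and put
\[
 E_i(T)=\{\xi\in\BB_\cD^i:c_T(\xi)<L/T\},\qquad
 O_i(T)=\{(\sigma,\xi):\sigma\in\cP_L,\ \xi\in\cU(\sigma,T)^i\}.
\]

\emph{Step 1. The projection $O_i(T)\to E_i(T)$ is a homotopy equivalence.}
Regard $\tau$ in \eqref{eq:cost} as a measure on $\BB$. If
$(\sigma,\xi)\in O_i(T)$ and $\tau\ne0$, then
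\[
 \int(T+W)\,d\tau-\cE(\tau)<2\cE(\sigma,\tau)-\cE(\tau)\le L .
\]
So $\xi\in E_i(T)$. Conversely, a maximizer $\tau$ for $\xi\in E_i(T)$
satisfies $u_\tau\ge T+W$ on $\xi$ and $\cE(\tau)=Tc_T(\xi)<L$. Its mass is at
most $2c_T(\xi)<A$. Hence $((1+\eps)\tau,\xi)\in O_i(T)$ for small $\eps$. The
fibers are convex and constant local sections exist. A partition of unity gives
a global section, and segments give the homotopy.

\emph{Step 2. Stability.} The condition $c_T(\xi)<L/T$ is equivalent to
$H_L(\xi)>T$, where
\[
 H_L(\xi)=\min\Big\{2\sqrt{L\cE(\tau)}-\int W\,d\tau:
 \tau\text{ a probability on }\xi\Big\}.
\]
Apply Hardt's trivialization theorem \cite[Chapter~9]{vdD} to the continuous
definable map $(L,\xi)\mapsto(L,H_L(\xi))$. It is trivial over the cells of a
finite decomposition of the $(L,T)$-plane. Along each boundary curve, $L/T$ has
a limit as $L\to\infty$. Exclude these limits for every $i$. Then for each
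fixed $i$ and large $L$, the inclusions between the $E_i(T)$ with $L/T$ near
$\rho$ are homotopy equivalences. The same holds for the corresponding compact
sets $\{H_L\ge T\}$, and their Euler characteristic is $e_i(\cD;\rho)$.

Write $H_*^-$ for the part of homology on which the symmetric group acts by the
sign character. The alternating trace of a permutation is the Euler
characteristic of its fixed set. For a permutation with $j$ cycles, that set is
a copy of $E_j$. Averaging over the group and using \eqref{eq:umbral} gives
\begin{equation}\label{eq:sign}
 \sum_q(-1)^q\dim H_q^-(E_i(T))=n_i(\cD;\rho).
\end{equation}

\emph{Step 3. $H^-_*(E_i(T))=0$ for each fixed $i>k_0$.} Cover $\cP_L$ by
convex open sets on which $v_\sigma$ oscillates by less than one, uniformly for
depths at most $CL$. Let $\mathcal V$ be a nonempty finite intersection of such
sets, and take $\sigma_0\in\mathcal V$. Over $\mathcal V$, the inclusion
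$O_i(T)\subset O_i(T-C-2)$ factors through
\[
 \mathcal V\times\cU(\sigma_0,T-1)^i\subset\mathcal V\times\cU(\sigma_0,T-C-1)^i .
\]
By Lemma~\ref{lem:fibre}, the induced map on $H_*^-$ factors through
$\Lambda^i\Q^{k_0}=0$. So the inclusion is zero on the first page of the
Mayer--Vietoris spectral sequence for $H_*^-$. It therefore lowers the
filtration of $H_q^-(O_i)$, which has length $q+1$. A composite of $q+1$ such
inclusions is zero on $H_q^-$. By Steps 1 and 2 this composite is an
isomorphism for large $L$. Together with \eqref{eq:sign}, this proves the first
assertion.

\emph{Step 4. The spectral sequence.} Let $\cD=M$ and
$Y'(T)=\{\sigma\in\cP_L:\sup v_\sigma>T\}$. The map $O_1(T)\to Y'(T)$ has local
sections, and $O_i(T)$ is its $i$-fold fiber product.

Suppose a singular simplex of $Y'(T)$ has a nonempty set $J$ of lifts. Then the
Koszul complex $\cdots\to\Lambda^2\Q^{(J)}\to\Q^{(J)}\to\Q\to0$ of the
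augmentation is exact. The liftable simplices span a subcomplex that is stable
under subdivision and contains all small simplices. So it computes
$H_*(Y'(T))$. We obtain a spectral sequence, natural in $T$,
\begin{equation}\label{eq:ss}
 E^1_{p,q}=H_q^-(E_{p+1}(T))\ \Longrightarrow\ H_{p+q}(Y'(T)).
\end{equation}

Choose $Q>(n+2)k_0$ so large that the homology in Proposition~\ref{prop:lef}
vanishes above degree $Q$. This choice is independent of $L$. Apply Steps 2 and
3 for $i\le Q+2$. By \eqref{eq:ss}, the inclusions between the sets $Y'(T)$ are
isomorphisms on $H_q$ for $q\le Q$. By \eqref{eq:MT},
\[
 Y'(T+C)\subset Y(L,T)\subset Y'(T-C\log L).
\]
Both families are stable, so $H_q(Y(L,T))\cong H_q(Y'(T))$ for $q\le Q$.

The columns $p<k_0$ of \eqref{eq:ss} lie in total degrees below $Q$, since
$\dim E_i\le(n+1)i$. The columns $k_0\le p\le Q+1$ vanish. Taking Euler
characteristics gives $\chi(Y)=\sum_{i=1}^{k_0}(-1)^{i-1}n_i(M;\rho)$.
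Proposition~\ref{prop:lef} completes the proof.
\end{proof}

\section{Specialization and the Euler product}\label{sec:product}

The direct image of a constructible function is its Euler integral over the
fibers. The following lemma is the o-minimal form of specialization \cite{Ver}.

\begin{lemma}\label{lem:sp}
Let $(\eta_T)$ be a definable family of constructible functions on a locally
compact definable set $X$, with finitely many values in total. There is a
function $\spe\eta$, constructible on compact definable sets, such that
\[
 \lim_{\eps\downarrow0}\lim_{T\to\infty}\int_{\{g\le\eps\}}\eta_T\,d\chi
 =\int_{\{g=0\}}\spe\eta\,d\chi
\]
for every continuous definable $g\ge0$ whose small sublevels are compact.
Consequently $\spe$ commutes with proper direct images and with exterior
products.
\end{lemma}

\begin{proof}
We may assume that $X$ is compact. Put $s=1/T$ and $F=\{g=0\}$. By linearity we
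may take $\eta_T$ to be the indicator of the fiber $X'_s$ of a compact set
$X'\subset X\times[0,1]$. By Hardt's theorem, the inclusions between the sets
$X'_s\cap\{g\le\eps\}$ are homotopy equivalences when the values of $\eps$ are
small and $s$ is much smaller. The sublevels of two functions with the same
zero set in $X'$ are cofinal. So the limit depends only on $X'$ and $F$, and we
may use neighborhoods of $F\times\{0\}$ in $X'$.

Triangulate so that $s$ is linear on simplices \cite[Chapter~4]{Cos} and
$F\times\{0\}$ is a full subcomplex. By linearity again, take $X'$ to be a
closed simplex not contained in $\{s=0\}$, and use convex neighborhoods. The
limit is one if the face $X'_0$ meets $F$, and zero otherwise. This is the
asserted formula with $\spe\eta=1_{X'_0}$. For the consequences, use
$g\circ\pi$ and $\max(g',g'')$.
\end{proof}

Let $\cC(w,\Gamma)$ be the maximum of
$\sum\tau_a(1+w_a)-\sum\tau_a\tau_b\Gamma_{ab}$ over $\tau\ge0$ with
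$\sum\tau_a\le A$. This function is Lipschitz. Along each ray in $\tau$ the
expression is a concave quadratic. If its maximum lies beyond mass $A$, its
value at mass $A$ is at least $A/2$. Hence
\begin{equation}\label{eq:trunc}
 c_T=\cC(W/T,\Gamma/T)\quad\text{wherever either side is below }A/2 .
\end{equation}

On $M^i\times[0,\infty)$ put
$\eta_T(x,\rho)=\chi\{b\in[0,\infty)^i:c_T(x,b)\le\rho\}$ and
$\psi_i=\spe\eta$. Thus $\psi_i(x,\rho)$ is the limiting Euler characteristic
of the set of tuples with centers within $\eps$ of $x$ and cost at most
$\rho+\eps$. If $c_T$ is changed by $o(1)$ on its sublevels, these sets are
interleaved and $\psi_i$ is unchanged. By \eqref{eq:trunc}, bounded changes of
$W$ and $\Gamma$ have no effect.

The product of series corresponds to Euler convolution of their partial sums.
A constructible function on $[0,\infty)$ is right-continuous exactly when it is
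fixed by convolution with $1_{[0,\infty)}$. This holds for $\eta_T$ in the
variable $\rho$, and hence for $\psi_i$. So each $\psi_i(x)$ is a series, and
it is $O(\x^{\omega_0})$ for $i\ge1$. Write $\psi_i(p)=\psi_i(p,\dots,p)$.
Lemma~\ref{lem:sp} gives
\begin{equation}\label{eq:eint}
 e_i(M)=\int_{M^i}\psi_i\,d\chi,\qquad
 \psi_i(p)=\lim_{r\downarrow0}e_i(B(p,r)).
\end{equation}
For the second identity, let the neighborhood of $\rho$ shrink sufficiently
fast in terms of $r$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Split a tuple into two groups whose centers lie near disjoint finite sets. The
mixed entries of $\Gamma$ are bounded, so $c_T=c_T'+c_T''+O(1/T)$ on sublevels.
The function $\eta_T$ for the sum $c'_T+c''_T$ is the convolution of those for
the summands. By Lemma~\ref{lem:sp}, $\psi_i(p_1,\dots,p_i)$ is therefore the
product of the series $\psi_j(p)$, where $p$ runs over the distinct entries and
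$j$ is the multiplicity of $p$.

Define $\kappa_j(p)$ by
$\sum_{j\ge1}\kappa_j(p)t^j/j!=\log\sum_{j\ge0}\psi_j(p)t^j/j!$. Then
\[
 \psi_i(p_1,\dots,p_i)=\sum_\Pi\prod_{J\in\Pi}\kappa_{\#J}(p_J).
\]
Here $\Pi$ runs over the partitions of $\{1,\dots,i\}$ such that $p_a$ has a
constant value $p_J$ on each block $J$. Integrate over $M^i$, using
\eqref{eq:eint} and Fubini's theorem for $\chi$. This gives
\[
 \sum_ie_i(M)\frac{t^i}{i!}=\exp\int_M\log\Big(\sum_i\psi_i(p)\frac{t^i}{i!}\Big)\,d\chi(p).
\]
Put $z=1-e^t$. By \eqref{eq:umbral}, the left side is $\sum_i(-z)^in_i(M)$, and
the inner sum is $\sum_i(-z)^i\lim_rn_i(B(p,r))$. Discard the exponents of $\x$
above a fixed bound. By Theorem~\ref{thm:count}, both sums are then polynomials
in $z$ of bounded degree. The logarithm and the exponential involve finitely
many terms, so we may set $z=1$.

This proves the stated properties of $\cZ_p$. It also proves
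\eqref{eq:product} off $\cW^*$, where no jump can occur because $d$ is locally
constant. At a point of $\cW^*\setminus\cW$, the degree of \eqref{eq:main} is
again locally constant. The series has no term there, and the formula persists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Use complex coordinates centered at $p$, and let $F=(F_l)$. Up to bounded
errors, $\Gamma(B_a,B_{a'})=\min(b_a,b_{a'},-\log|x_a-x_{a'}|)$ and
\[
 W(B_a)=b_a+\frac2n\min_{j\le D}\big(jb_a-\log|\nabla^jF(x_a)|\big)
 +\gamma(p)\min(b_a,-\log|x_a|).
\]
By \eqref{eq:trunc} we may therefore replace $c_T$ by
$\cC_0(b/T,\delta(x)/T)$. Here $\cC_0$ is a fixed Lipschitz semialgebraic
function and $\delta_\alpha=-\log|I_\alpha|$. Each $I_\alpha$ is a finite tuple
of holomorphic functions on a neighborhood $P$ of $0\in\mathbb C^{ni/2}$. On
sublevels $b/T$ is bounded, and $\cC_0$ depends only on
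$\min(\delta_\alpha/T,C)$.

Put $\delta^0_\alpha(x)=\infty$ if $I_\alpha(x)=0$, and
$\delta_\alpha^0(x)=0$ otherwise. Let
$\eta^0(x,\rho)=\chi\{\beta:\cC_0(\beta,\delta^0(x))\le\rho\}$. We claim that
$\spe\eta=\eta^0$ over $0$.

Let $\pi:P'\to P$ be a proper holomorphic map from a complex manifold, such
that each pulled-back ideal $I_\alpha$ is locally zero or generated by a
monomial. Near $p'\in P'$, replace $|I_\alpha\circ\pi|$ by the modulus of that
monomial. This changes the cost by $O(1/T)$. Compute $\spe(\pi^*\eta)$ with
polydiscs centered at $p'$. The scalar circle action preserves the resulting
compact sets. Their Euler characteristic equals that of the fixed set, which is
the fiber over $p'$. Thus $\spe(\pi^*\eta)=\pi^*\eta^0$. Taking direct images,
\[
 \spe\big((\pi_*1)\,\eta\big)=(\pi_*1)\,\eta^0 .
\]

Near $0$, the constant $1$ is an integer combination of such functions
$\pi_*1$. Indeed, apply resolution and principalization \cite{BiM2} to an
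irreducible analytic germ $X$. Then $\pi_*1-1_X$ is an integer combination of
indicators of analytic germs of smaller dimension, and induction applies. This
proves the claim.

At $x=0$ the limiting data are $\Gamma_{aa'}=\min(\beta_a,\beta_{a'})$ and
$w_a=\omega\beta_a$, with $\omega=\omega(p)$. The potential $u$ of a maximizer
is concave on the half-line. So $\{\beta:u(\beta)\ge1+\omega\beta\}$ is an
interval containing all the $\beta_a$. By the inequality in Step~1 of
Theorem~\ref{thm:count}, moving the $\beta_a$ inside this interval does not
raise the cost above its initial value.

The sublevel therefore retracts to its diagonal, which is
$\{\beta:(1+\omega\beta)^2\le4\rho\beta\}$. This is a compact interval if
$\rho\ge\omega$, and is empty otherwise. Hence $\psi_i(p)=\x^\omega$ for all
$i\ge1$. By \eqref{eq:umbral}, $\cZ_p=1-\x^\omega$.
\end{proof}

Corollary~\ref{cor:explicit} follows from these two parts and the last
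assertion of Theorem~\ref{thm:walls}.

\section{A nonadditive wall and a smooth counterexample}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(i)}]
Let $\frac54<\rho<\frac32$. Write $x=(x_1,x')$, $a_1=-\log|x_1|$ and
$a'=-\log|x'|$. Up to a bounded error, $W=b$ away from $q_1$, and near $q_1$
\begin{equation}\label{eq:exW}
 W=b+\tfrac12\min(b,ka_1,a')+\gamma\min(b,a_1,a').
\end{equation}
The vertical slopes lie in $[1,\frac32]$. For $\xi=(B_1,\dots,B_i)$ put
\[
 F(\xi)=\max\Big\{\int W\,d\tau-\cE(\tau):\tau\ge0\text{ on }\xi,\ |\tau|=\rho\Big\},
\]
and let $\cF_i(\eps)$ be the set where $F\le\eps T$ and
$|\Gamma(B_1,B_1)-T|\le\eps T$.

Replace the distances between the $i$ centers by a comparable ultrametric, and
glue the vertical lines accordingly into a tree. Up to $O(1)$, the expression
in braces is the integral of $t(W'-t)$ over this tree, where $t$ is the mass
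lying below the point. Let $t'$ be the mass that the point separates from
$B_1$. Up to $O(1)$, the same expression is
\begin{equation}\label{eq:edges}
 \rho W(B_1)-\rho^2b_1+\int t'(c-t').
\end{equation}
Here $c=2\rho-W'$ above $B_1$ and $c=W'$ elsewhere, so $1\le c\le2$. Test $F$
with mass $\frac12$ at one of $B_1,B_a$ and the rest at the other. This shows
that $b_a$ and $(B_a|B_1)$ are comparable to $T$ on $\cF_i(\eps)$, for small
$\eps$.

\emph{First, $e_i(M;\rho)=\lim_\eps\lim_T\chi(\cF_i(\eps))$.} Let
$\Theta_T(\xi)=(W(B_a),\Gamma(B_a,B_{a'}))/T$ and
$\Lambda=\spe(\Theta_{T*}1)$. The function $\Lambda$ is invariant under
dilations. It is supported on the cone of limits of $\Theta_T$. By
Lemma~\ref{lem:sp}, the two numbers are the integrals of $\Lambda$ over
$\{\cC\le\rho\}$ and over $\{F\le0,\ \Gamma_{11}=1\}$.

Fix a nonzero point $\theta$ of the cone. Let $\varphi(t)$ be the maximum
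defining $F(\theta)$, with $|\tau|=t$. It is concave, zero at $0$, and positive
for small $t$. Moreover $\cC(s\theta)=\max_{t\le A}(t+s\varphi(t))$. So
$\{s>0:\cC(s\theta)\le\rho\}$ is a compact interval. It is nonempty exactly
when $\varphi(\rho)\le0$. For the sufficiency, take $-1/s$ to be a
supergradient of $\varphi$ at its positive zero. The second set meets exactly
the same rays, once each. The claim follows by integrating along rays.

\emph{Second, $e_i=e_1$ for all $i\ge1$.} Join $B_1$ to $B_a$ by moving
vertically to depth $(B_a|B_1)$, then along the short geodesic between the
centers, and then vertically to $B_a$. Give the middle part length one. Let
$\xi_R$ be the tuple obtained by stopping each path at length $R$ from $B_1$.
As $R$ decreases to zero, this deforms $\xi$ continuously to the diagonal. We
check on the tree that $F(\xi_R)\le F(\xi)+O(1)$.

Take a measure $\tau$ on $\xi_R$, merging coincident atoms. At most one atom at
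distance $R$ has mass greater than one. Move its excess to $B_1$. Along its
path, $t'$ decreases but remains at least $1\ge c/2$. So \eqref{eq:edges} does
not decrease. Now move each atom at distance $R$ outward to a ball of $\xi$.
The new edges carry mass $t'\le1\le c$ and contribute nonnegatively. This
proves the inequality.

The diagonal map $\cF_1(\eps)\to\cF_i(\eps)$ has the first projection as a left
inverse. For large $T$, the other composite is homotopic to the inclusion in
$\cF_i(2\eps)$. By stability in $\eps$, the Euler characteristics agree.
Theorem~\ref{thm:count} and \eqref{eq:umbral} now give $d(\rho)=1-e_1$, apart
from finitely many $\rho$.

\emph{Third, we compute $e_1$.} Use \eqref{eq:exW}, and rescale $a_1$ and $a'$
by $b$. A slice of $\cF_1(\eps)$ at fixed depth is the complement in $M$ of
\[
 \big\{\tfrac12\min(1,ka_1,a')+\gamma\min(1,a_1,a')>\rho-1+O(\eps)\big\}.
\]
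The left side is nondecreasing in $a'$. So this set is a union of open
three-dimensional balls, one over each $x_1$ for which
\[
 \tfrac12\min(1,ka_1)+\gamma\min(1,a_1)>\rho-1+O(\eps).
\]
As a function of $a_1$, the left side increases to $\frac12+\frac\gamma k$ at
$a_1=1/k$. It then decreases to $\frac12+\gamma$ at $a_1=1$ and stays constant.
In the three ranges of the theorem, these $x_1$ thus form one, two and no open
intervals. Hence $e_1$ equals $\chi(M)-1$, $\chi(M)-2$ and $\chi(M)$,
respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(ii)}]
We construct smooth functions $h_j$ with exactly $j$ zeros $p_1,\dots,p_j$, all
in one analytic chart. Near $p_l$, the function $h_j$ will be a smooth positive
multiple of $|x-p_l|^{4l}$. Choose any such $h_1$.

By Theorem~\ref{thm:walls} the walls of $h_j$ are integers. By
Corollary~\ref{cor:explicit} its degree $d_j(\rho)$ is a partial sum of
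\[
 (1-\x)^{\chi(M)-j}\prod_{l=1}^j(1-\x^{1+l}).
\]
Fix a noninteger $\rho>1$. For $j>\rho$, this partial sum is a polynomial in
$j$ of degree $\lfloor\rho\rfloor$ with positive leading coefficient. So
$d_j(\rho)\to\infty$.

Choose $R_j\ge j$ such that the open ball of radius $R_j$ contains all
solutions for $h_j$ with $\rho\le j$ and $\dist(\rho,\mathbb Z)\ge1/j$. By
compactness there is $\eta_j>0$ such that, for these $\rho$, the degree on this
ball remains $d_j(\rho)$ for every continuous $h\ge0$ with
$\|h-h_j\|_\infty\le\eta_j$.

Let $\zeta_j\ge0$ be smooth and equal to one near the origin and outside a
compact subset of the open unit ball. Require that it have a single zero $y_j$,
near which it equals $|y-y_j|^{4(j+1)}$. Put
\[
 h_{j+1}(x)=h_j(x)\,\zeta_j\big((x-p_j)/\eps_j\big).
\]
Then $\|h_{j+1}-h_j\|_{C^j}=O(\eps_j^{3j})$. Take $\eps_j\le2^{-j}$ so small
that the balls $B(p_j,\eps_j)$ are nested, each avoids the earlier zeros, and
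this norm is at most $2^{-j}\min(1,\eta_1,\dots,\eta_j)$.

The $h_j$ converge in $C^\infty$ to a function $h\ge0$ that vanishes only at
the $p_j$ and at their limit. For large $j$, its degree at $\rho$ on the ball of
radius $R_j$ is $d_j(\rho)$. If its solution set at $\rho$ were bounded, these
degrees would be eventually constant. This contradicts $d_j(\rho)\to\infty$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AC} N. A'Campo, La fonction z\^eta d'une monodromie, \emph{Comment. Math. Helv.} 50 (1975), 233--248.
\bibitem{AHWZ} M. Ahmedou, Z. Hu, H. Wang, L. Zhang, Weighted barycenter sets and singular $N$-mean field equations with arbitrary exponents, arXiv:2611.38869.
\bibitem{ATW} M. Ahmedou, Z. Tang, H. Wang, Topological degree for singular $N$-mean field equations, arXiv:2610.20281.
\bibitem{AWZ} M. Ahmedou, L. Wu, L. Zhang, The singular Paneitz equation on four-manifolds: refined blow-up analysis and degree jumps, arXiv:2611.34424.
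\bibitem{AWZres} M. Ahmedou, L. Wu, L. Zhang, Morse theory and a degree formula for the resonant singular Paneitz equation on four-manifolds, arXiv:2611.34406.
\bibitem{BiM} E. Bierstone, P. Milman, Semianalytic and subanalytic sets, \emph{Publ. Math. IH\'ES} 67 (1988), 5--42.
\bibitem{BiM2} E. Bierstone, P. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, \emph{Invent. Math.} 128 (1997), 207--302.
\bibitem{BrM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, \emph{Comm. Partial Differential Equations} 16 (1991), 1223--1253.
\bibitem{CL} C.-C. Chen, C.-S. Lin, Mean field equation of Liouville type with singular data: topological degree, \emph{Comm. Pure Appl. Math.} 68 (2015), 887--947.
\bibitem{Cos} M. Coste, \emph{An introduction to o-minimal geometry}, Istituti Editoriali e Poligrafici Internazionali, Pisa, 2000.
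\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.
\bibitem{DM} L. van den Dries, C. Miller, On the real exponential field with restricted analytic functions, \emph{Israel J. Math.} 85 (1994), 19--56.
\bibitem{Fon} L. Fontana, Sharp borderline Sobolev inequalities on compact Riemannian manifolds, \emph{Comment. Math. Helv.} 68 (1993), 415--454.
\bibitem{GM} V. Goryunov, D. Mond, Vanishing cohomology of singularities of mappings, \emph{Compositio Math.} 89 (1993), 45--80.
\bibitem{Gra} A. Granas, The Leray--Schauder index and the fixed point theory for arbitrary ANRs, \emph{Bull. Soc. Math. France} 100 (1972), 209--228.
\bibitem{JSY} A. Jevnikar, Y. Sire, W. Yang, Prescribing $Q$-curvature on even-dimensional manifolds with conical singularities, arXiv:2206.06006.
\bibitem{Kal} S. Kallel, Formal barycenter spaces with weights: the Euler characteristic, arXiv:1808.00038.
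\bibitem{LLTY} Y. Lee, C.-S. Lin, G. Tarantello, W. Yang, Sharp estimates for solutions of mean field equation with collapsing singularity, arXiv:1702.07854.
\bibitem{Mal} A. Malchiodi, Morse theory and a scalar field equation on compact surfaces, \emph{Adv. Differential Equations} 13 (2008), 1109--1129.
\bibitem{SZ} L. Sun, J. Zhu, Global existence and convergence of a flow to Kazdan--Warner equation with non-negative prescribed function, arXiv:2005.01141.
\bibitem{Ver} J.-L. Verdier, Sp\'ecialisation des classes de Chern, \emph{Ast\'erisque} 82--83 (1981), 149--159.
\end{thebibliography}

\end{document}
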